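\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp minimax rates for learning interaction kernels in stochastic particle systems, without a coercivity assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a compactly supported radial interaction kernel from $M$ independent trajectories of $N$ interacting Brownian particles. We prove that the coercivity condition assumed in earlier work holds for every bounded kernel and every initial distribution. For Lipschitz kernels its constant has exact order $1/N$. For every H\"older exponent $s>0$, the minimax squared error is of order $M^{-2s/(2s+1)}$ for continuous-time observations, and of order $M^{-2s/(2s+1)}+(\Delta t/M)^{2s/(2s+3)}$ for observations with time gap $\Delta t$. In particular, a fixed gap does not prevent convergence. For $s\ge1$ and independent, identically distributed initial positions, the continuous-time rate is attained with a constant independent of $N$.
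\end{abstract}

\tableofcontents

\section{Introduction}
Let $N\ge2$ particles in $\R^d$ move according to
\begin{equation}\label{eq:sde}
dx_{i,t}=\frac1N\sum_{j=1}^N K_\phi(x_{j,t}-x_{i,t})\,dt+\sigma\,dB_{i,t},\qquad K_\phi(z):=\phi(|z|)z .
\end{equation}
Here $\sigma>0$ is known, the $B_i$ are independent Brownian motions, and the \emph{interaction kernel} $\phi$ vanishes outside $[0,R]$. The state $X_t=(x_{i,t})_i$ follows the gradient system $dX_t=f_\phi(X_t)dt+\sigma dB_t$, where
\[
f_\phi=-\nabla V_\phi,\qquad V_\phi(x)=\frac1N\sum_{i<j}\Phi_\phi(|x_i-x_j|),\qquad \Phi_\phi(r)=-\int_r^\infty\phi(u)u\,du .
\]
The data are $M$ independent trajectories with $X_0\sim\mu_0$. They are observed either on all of $[0,T]$ or at the times $t_l=l\Delta t$, $0\le l\le L$, where $\Delta t=T/L$.

Lu, Maggioni and Tang \cite{LMT} proved that a least squares estimator has squared error at most $Cc^{-2}(\log M/M)^{2s/(2s+1)}$ in continuous time. They assume a coercivity condition with constant $c$, a condition that goes back to \cite{BFHM,LZTM}. They also require $C^{1,1}$ hypothesis spaces that satisfy a Markov--Bernstein inequality. In discrete time their bound on the error has an additional term of order $\Delta t^{1/2}$, which does not decrease with $M$.

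Coercivity has since been established for linear systems and for particular confining potentials, in the nonlinear case at stationarity or for large $T$ \cite{LLMTZ,LiLu}. These kernels are not compactly supported. Wang, Seroussi and Lu \cite{WSL} removed the logarithm for $s\ge1/4$ and proved a matching lower bound, in a static regression model where coercivity follows from conditional independence of the particles. Recent discrete-time results \cite{WeiLu,IK} are parametric, assume identifiability, and retain a discretization term. A single trajectory with $N\to\infty$ is considered in \cite{BPZ}. For inference on ergodic diffusions from low-frequency data, see \cite{GHR,Nickl}.

\medskip
We determine the minimax rate for \eqref{eq:sde}, for every smoothness and time gap, without assuming coercivity.

\subsection{Overview of the main results}
Let $\rho_T$ be the law of $|x_{j,t}-x_{i,t}|$ when $t\in[0,T]$ and the pair $i\neq j$ are chosen uniformly. Set
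\[
\tn g^2=\int|g(r)r|^2\rho_T(dr),\qquad \|g\|_\star=\|K_g\|_{L^2(\R^d)},\qquad I_\phi(g)=\E_\phi\int_0^T|f_g(X_t)|^2dt .
\]
The first norm is that of \cite{LMT}. The two norms are equivalent if $d=1$, or if the initial differences $x_{j,0}-x_{i,0}$ have bounded densities. The \emph{coercivity constant} of a set $\HH$ of kernels is
\[
c_\HH=\inf_{g\in\HH,\ \tn g>0}\ \frac{I_\phi(g)}{2\sigma^2NT\,\tn g^2}.
\]
We write $c_*$ for the constant of the set of all kernels.

\medskip\noindent\textbf{The case of continuous-time observations} (Section \ref{s:cont}).
We show that $c_*>0$ always. For Lipschitz $\phi$ we show that $c_*\asymp1/N$, uniformly in $\mu_0$. The least squares estimator of \cite{LMT} attains the minimax rate $M^{-2s/(2s+1)}$ for all $s>0$.

\medskip\noindent\textbf{The case of discrete-time observations} (Section \ref{s:disc}).
For all $s>0$ and all $\mu_0$, the minimax risk over a H\"older ball satisfies, uniformly in $M\ge1$ and $L\ge2$,
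\[
\inf_{\widehat\phi}\sup_\phi\E\|\widehat\phi-\phi\|_\star^2\asymp M^{-\frac{2s}{2s+1}}+\Big(\frac{\Delta t}{M}\Big)^{\frac{2s}{2s+3}} .
\]
The continuous-time rate is therefore attainable if and only if $\Delta t\lesssim M^{-2/(2s+1)}$.

\medskip\noindent\textbf{The case of many particles} (Section \ref{s:many}).
Let $s\ge1$ and let the initial positions be i.i.d.\ with a bounded density. Although $c_*\to0$ as $N\to\infty$, the continuous-time rate is attained with one constant for all $N$. For Gaussian initial positions this is optimal whenever $\log N\lesssim M^{1/(2s+1)}$. On a fixed finite-dimensional space, the coercivity constant is bounded below independently of $N$, as was expected in \cite[Section 3.1]{LMT}.

\subsection{Notation and outline}
A \emph{kernel} is a bounded Borel function on $[0,\infty)$ that vanishes on $(R,\infty)$. Let $\K^0$ be the set of kernels with $\|\varphi\|_\infty\le S$. For $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, let $\K^s$ be the set of kernels with
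\[
\sum_{j\le k}\|\varphi^{(j)}\|_\infty+\sup_{r\ne r'}\frac{|\varphi^{(k)}(r)-\varphi^{(k)}(r')|}{|r-r'|^\alpha}\le S .
\]
The Lipschitz class $\K^1$ contains the admissible set of \cite{LMT} and every $\K^s$ with $s\ge1$.

We write $\P_\varphi$ for the law of a trajectory with kernel $\varphi$, and $p^\varphi_t(x,y)$ for its transition density. Thus $\P_0$ describes free Brownian particles. In any dimension, $\gamma_t$ is the density of $\mathcal N(0,tI)$. The variance of a vector is the trace of its covariance. In all proofs we take $\sigma=1$, by rescaling space. Constants $c,C>0$ may depend on $d,R,S,\sigma,T,s$ and, unless we say otherwise, on $N$ and $\mu_0$. They never depend on $M$, $L$ or the true kernel.

Section \ref{s:est} defines the estimators and collects tools. Sections \ref{s:cont}--\ref{s:many} treat the three cases above. The appendix proves the analytic estimates that we use.

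\section{Nonparametric inference of the interaction kernel}\label{s:est}
\subsection{The maximum likelihood estimators}
By Girsanov's theorem,
\begin{equation}\label{eq:gir}
\log\frac{d\P_\varphi}{d\P_0}=\int_0^Tf_\varphi\cdot dX_t-\frac12\int_0^T|f_\varphi|^2dt,\qquad \KL(\P_\phi\|\P_\psi)=\frac12I_\phi(\phi-\psi).
\end{equation}
The estimator $\widehat\phi_{T,M,\HH}$ of \cite{LMT} maximizes over $\varphi\in\HH$ the sum of these log-likelihoods over the $M$ trajectories. This is a least squares problem.

Our other estimators maximize a criterion over a finite net. By the Kolmogorov--Tikhomirov bound \cite{KT}, a ball of $C^s[0,R]$ can be split into $e^{Cn}$ sets of uniform diameter at most $n^{-s}$. Apply this to $\K^s$ and to $\{\Phi_\varphi:\varphi\in\K^s\}$, which is bounded in $C^{s+1}$. Choosing one point in each cell of the common refinement gives $\Gamma_n\subset\K^s$ with $\log|\Gamma_n|\le Cn$, such that each $\phi\in\K^s$ has a $\psi\in\Gamma_n$ with
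\begin{equation}\label{eq:net}
\|\phi-\psi\|_\infty\le n^{-s},\qquad\|\Phi_{\phi-\psi}\|_\infty\le n^{-s-1}.
\end{equation}
The following argument is due to Barron and Cover \cite{BC}; see also \cite{Zhang}.

\begin{lemma}\label{l:select}
Let $Y,Y_1,\dots,Y_M$ be i.i.d., and let $\widehat\psi$ maximize $\sum_m\ell_\psi(Y_m)$ over a finite set $\Gamma$. Fix a function $\ell_\phi$ and $\eta>0$, and suppose that $a(\psi)=\E e^{\eta(\ell_\psi-\ell_\phi)(Y)}$ is finite. Then
\[
\E[1-a(\widehat\psi)]\le\frac{\log|\Gamma|}M+\eta\min_{\psi\in\Gamma}\E(\ell_\phi-\ell_\psi)(Y).
\]
\end{lemma}
\begin{proof}
Let $\Lambda_\psi=\sum_m(\ell_\psi-\ell_\phi)(Y_m)$. Since $\E\sum_\psi e^{\eta\Lambda_\psi}a(\psi)^{-M}=|\Gamma|$, Jensen's inequality gives $\E[\eta\Lambda_{\widehat\psi}-M\log a(\widehat\psi)]\le\log|\Gamma|$. Now use $\Lambda_{\widehat\psi}\ge\Lambda_\psi$ and $1-a\le-\log a$.
\end{proof}

\subsection{Transition densities and function spaces}
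Fix $\kappa=5/4$. We use classical Gaussian bounds, and it will matter that $\kappa^2<2$. A proof is in the appendix.

\begin{lemma}\label{l:heat}
For $\varphi\in\K^0$ and $0<t\le T$, the density $p_t=p^\varphi_t(x,y)$ satisfies
\[
p_t\ge c\,\gamma_{t/\kappa}(x-y),\qquad p_t+\sqrt t\,|\nabla_xp_t|+t\,|\partial_tp_t|\le C\gamma_{\kappa t}(x-y).
\]
\end{lemma}

In particular, for $t\in[T/2,T]$ the density of $X_t$ is bounded below on each bounded set, uniformly over $\K^0$. Hence, for every $\mu_0$,
\begin{equation}\label{eq:norms}
\|g\|_\star\le C\tn g .
\end{equation}
By the upper bound, the density of $x_{j,t}-x_{i,t}$ is at most $Ct^{-1/2}$ if $d=1$, and at most $C$ if it is bounded at $t=0$. In these cases the reverse of \eqref{eq:norms} holds too.

\subsection{Test kernels for lower bounds}
\begin{lemma}\label{l:fano}
Let $n\ge8$, let $\epsilon>0$ be below a fixed constant, and let $\mathcal P\subset L^2(0,R)$ be a subspace of dimension at most $n/2$. There is a finite family $\mathcal F\subset\K^s$, orthogonal to $\mathcal P$, whose members satisfy
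\[
\|\varphi\|_\infty\le C\epsilon n^{-s},\qquad\|\Phi_\varphi\|_\infty\le C\epsilon n^{-s-1},
\]
and which has the following property. If laws $Q_\varphi$ satisfy $M\,\KL(Q_\varphi\|Q_0)\le n/8$ for all $\varphi\in\mathcal F$, then every estimator based on $M$ samples from $Q_\varphi$ has
$\max_{\varphi\in\mathcal F}\E\|\widehat\phi-\varphi\|_\star^2\ge c\epsilon^2n^{-2s}$.
The constants do not depend on $N$ or $\mu_0$.
\end{lemma}
\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(0,1)$. For $a\in[-1,1]^n$ define $\varphi_a$ by
\[
\Phi_{\varphi_a}(r)=\epsilon n^{-s-1}\sum_{j=0}^{n-1}a_j\,\chi(2nr/R-n-j).
\]
The summands have disjoint supports in $[R/2,R]$. Hence $\varphi_a\in\K^s$ for small $\epsilon$, the two uniform bounds hold, and $\|\varphi_a-\varphi_{a'}\|_\star^2\ge c\epsilon^2n^{-2s-1}|a-a'|^2$.

The condition $\varphi_a\perp\mathcal P$ defines a subspace of dimension $k\ge n/2$. By Vaaler's theorem \cite{Vaaler}, every $k$-dimensional central section of $[-1,1]^n$ has volume at least $2^k$. A $k$-dimensional ball of radius $\sqrt k/5$ has volume at most $(\sqrt{2\pi e}/5)^k\le1$. So the section contains $2^k$ points at mutual distance at least $\sqrt k/5$. Let $\mathcal F$ consist of the corresponding kernels, which are $c\epsilon n^{-s}$-separated. By Fano's inequality, any test between them errs with average probability at least $1-(n/8+\log2)/(k\log2)\ge1/3$. The risk bound follows.
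\end{proof}

\section{Learning theory: continuous-time observations}\label{s:cont}
\subsection{Identifiability and learnability: coercivity always holds}

\begin{theorem}[Coercivity]\label{t:coer}
Let $N\ge2$, $d\ge1$, $T>0$, and let $\mu_0$ be arbitrary.
\begin{itemize}
\item[(a)] If $\phi\in\K^1$, then $c_*\ge c/N$, where $c>0$ depends only on $d,R,S,\sigma,T$.
\item[(b)] If $\phi\in\K^0$, then $c_*\ge c>0$, where $c$ may also depend on $N$ and $\mu_0$.
\item[(c)] If $\phi\in\K^0$, then $c_*\le(N-1)/(2\sigma^2N^2)$.
\end{itemize}
\end{theorem}

Jensen's inequality gives
\begin{equation}\label{eq:Iup}
I_\phi(g)\le NT\tn g^2 .
\end{equation}
By density, the coercivity inequality therefore extends to every $g$ supported in $[0,R]$ with $\tn g<\infty$.

\subsection{Rate of convergence of the estimator}

\begin{theorem}[Minimax rate in continuous time]\label{t:cont}
Let $\mu_0$ be arbitrary and $\phi\in\K^0$. Let $\mathcal L$ be any $n$-dimensional space of kernels, and let $\HH=\{\varphi\in\mathcal L:\|\varphi\|_\infty\le S_0\}$. Then
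\begin{equation}\label{eq:oracle}
\E\tn{\widehat\phi_{T,M,\HH}-\phi}^2\le\frac{C}{c_*}\Big(\inf_{\psi\in\HH}\tn{\psi-\phi}^2+\frac nM\Big),
\end{equation}
where $C$ depends only on $d,R,S_0,\sigma,T$. For every $s>0$,
\[
\inf_{\widehat\phi}\sup_{\phi\in\K^s}\E\tn{\widehat\phi-\phi}^2\asymp M^{-\frac{2s}{2s+1}} .
\]
The rate is attained by $\widehat\phi_{T,M,\HH}$ when $S_0=S(1+R^s)$ and $\mathcal L$ consists of the piecewise polynomials of degree less than $s$ on $\lceil M^{1/(2s+1)}\rceil$ equal subintervals of $[0,R]$.
\end{theorem}

\subsection{Proof of the main theorems}
When the particles are conditionally independent, coercivity follows by bounding the second moment of the force below by its conditional variance; see \cite{WSL}. We show that this mechanism survives the dependence created by the dynamics, however strong the interaction.

Let $W=\bigotimes_jW_j$ be a product of at most $N$ probability measures. We call a probability measure $P\propto e^HW$ an \emph{$A$-tilt} of $W$ if the following two conditions hold:
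\begin{itemize}
\item changing one coordinate changes $H$ by at most $A$;
\item every mixed second difference of $H$ in two distinct coordinates is at most $A/N$ in absolute value.
\end{itemize}
Conditioning on some coordinates preserves this property. Moreover,
\begin{equation}\label{eq:marg}
\text{the law of any $k$ coordinates, given any of the others, has $W$-density in }[e^{-kA},e^{kA}].
\end{equation}

\begin{lemma}\label{l:gibbs}
Let $\phi\in\K^1$, and let $\mu_0$ be a product over the particles, for instance a point mass. Take the particle paths $\omega_1,\dots,\omega_N$ as coordinates. Then $\P_\phi$ is an $A$-tilt of $\P_0$, with $A$ independent of $N$ and $\mu_0$.
\end{lemma}
\begin{proof}
It\^o's formula applies to $V_\phi\in C^{1,1}$ by mollification, since $X_t$ has a density for $t>0$. It turns the log-likelihood in \eqref{eq:gir} into
\[
H=V_\phi(X_0)-V_\phi(X_T)+\frac12\int_0^T\big(\Delta V_\phi-|f_\phi|^2\big)(X_t)\,dt .
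\]
The functions $\Phi_\phi$, $K_\phi$ and $\operatorname{div}K_\phi$ are bounded. Hence
\[
H=\frac1N\sum_{i<j}h_2(\omega_i,\omega_j)+\frac1{N^2}\sum_{i,j,k}h_3(\omega_i,\omega_j,\omega_k)
\]
with $h_2,h_3$ bounded independently of $N$. One index occurs in at most $N$ pairs and $3N^2$ triples. Two distinct indices occur together in one pair and in at most $6N$ triples.
\end{proof}

\begin{lemma}[Anti-concentration]\label{l:anti}
Let $P$ be an $A$-tilt of $W$. Let $F_j$ depend only on the $j$-th coordinate, with $|F_j|\le N^{-1/2}$. For $z\in\R$ put $Z=z+\sum_jF_j$. Then
\[
\E_PZ^2\ge\E_P\tanh^2Z\ge\tfrac18e^{-8-A}\sum_j\Var_{W_j}F_j .
\]
\end{lemma}
\begin{proof}
Write $v_j=\Var_{W_j}F_j$, $v=\sum v_j\le1$ and $\tau=\E_P\tanh^2Z$. The conditional density of coordinate $j$ given the rest is $w_j=e^H/\int e^HdW_j\ge e^{-A}$. We test $\tanh Z$ against
\[
G=\sum_jG_j,\qquad G_j=\bar F_j/w_j,\qquad\bar F_j=F_j-\textstyle\int F_j\,dW_j .
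\]

Integrating first in coordinate $j$ gives $\E_P[G_j\tanh Z]=\E_P\operatorname{Cov}_{W_j}(F_j,\tanh Z)$. Changing that coordinate moves $Z$ by at most $2$, and $|(\log\tanh')'|\le2$. Writing the covariance with two independent copies of the coordinate, we see that it is at least $e^{-4}v_j\tanh'Z$. Since $\tanh'=1-\tanh^2$,
\[
\E_P[G\tanh Z]\ge e^{-4}v(1-\tau).
\]

Next, $\E_PG_j^2\le e^Av_j$. For $j\ne k$, the expectation of $G_jG_k$ given the remaining coordinates is
\[
\iint\bar F_j\bar F_k\,\varrho\,dW_jdW_k,\qquad\varrho=\frac{\int e^HdW_j\int e^HdW_k}{e^H\iint e^HdW_jdW_k}.
\]
The numerator of $\varrho$ is the integral of $e^{H(\omega_j',\omega_k)+H(\omega_j,\omega_k')}$ over $(\omega_j',\omega_k')$. The denominator is the integral of $e^{H(\omega_j,\omega_k)+H(\omega_j',\omega_k')}$. Thus $|\log\varrho|\le A/N$. Since $\bar F_j$ is centered, we may replace $\varrho$ by $\varrho-1$, and so $|\E_PG_jG_k|\le(e^{A/N}-1)\sqrt{v_jv_k}$. Summing gives
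\[
\E_PG^2\le e^Av+N(e^{A/N}-1)v\le2e^Av .
\]
By Cauchy--Schwarz, $e^{-8}v(1-\tau)^2\le2e^A\tau$. This proves the claim if $\tau\le1/2$. If $\tau>1/2$, the claim follows from $v\le1$.
\end{proof}

At small times a variance can be much smaller than the second moment. After integration in time the two are comparable, by a Hardy inequality.

\begin{lemma}\label{l:hardy}
Let $Y_t\sim\mathcal N(z,2tI_d)$ and let $g$ be a kernel. Then, with $C$ depending only on $d,R,T$,
\[
\int_0^T\E|K_g(Y_t)|^2dt\le C\int_0^T\Var K_g(Y_t)\,dt .
\]
\end{lemma}
\begin{proof}
Let $m(t)$ and $v(t)$ be the mean and variance of $K_g(Y_t)$. We must bound $\int_0^T|m|^2$.

For $t\ge T/2$, projecting on the direction of $z$ gives $\P(|Y_t|>R)\ge\theta:=\P(\mathcal N(0,T)>R)$. By Cauchy--Schwarz, $|m|^2\le(1-\theta)(|m|^2+v)$. Hence $|m|^2\le v/\theta$ on $[T/2,T]$.

The time derivative of the log-density of $Y_t$ has mean zero and variance $d/(2t^2)$. Therefore $t^2|m'|^2\le dv/2$. Integration by parts gives
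\[
\int_0^{u}|m|^2=u|m(u)|^2-2\int_0^ut\,m\cdot m'\le u|m(u)|^2+\frac12\int_0^u|m|^2+d\int_0^Tv .
\]
Averaging over $u\in[T/2,T]$ yields $\int_0^{T/2}|m|^2\le(4/\theta+2d)\int_0^Tv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coer}]
(a) We show that $I_\phi(g)\ge c\tn g^2$, with constants independent of $N$ and $\mu_0$. Both sides are linear in $\mu_0$ and quadratic in $g$. We may therefore assume that $X_0$ is deterministic and $|K_g|\le1$.

Fix $i$ and $t$, and condition on $\omega_i$. Apply Lemmas \ref{l:gibbs} and \ref{l:anti} to each component of $\sqrt Nf_g(X_t)_i=N^{-1/2}\sum_{j\ne i}K_g(x_{j,t}-x_{i,t})$. Then average over $\omega_i$ using \eqref{eq:marg}. This gives
\[
N\,\E_\phi|f_g(X_t)_i|^2\ge\frac cN\sum_{j\ne i}\E_0\Var_0\big(K_g(x_{j,t}-x_{i,t})\,\big|\,\omega_i\big)\ge\frac c{2N}\sum_{j\ne i}\Var_0K_g(x_{j,t}-x_{i,t}).
\]
The last step is the Efron--Stein inequality, since $B_{j,t}$ and $-B_{i,t}$ play symmetric roles. Put $e_t=\sum_{i\ne j}\E_0|K_g(x_{j,t}-x_{i,t})|^2$. By Lemma \ref{l:hardy}, and then \eqref{eq:marg} with $k=2$,
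\[
I_\phi(g)\ge\frac c{N^2}\int_0^Te_t\,dt\ge c\tn g^2 .
\]

(b) Lemma \ref{l:heat}, together with part (a) for the zero kernel on $[0,T/\kappa]$, gives
\[
I_\phi(g)\ge c\int_0^{T/\kappa}e_t\,dt,\qquad \tn g^2\le C\int_0^{\kappa T}e_t\,dt .
\]
For $t\in[T/(2\kappa),\kappa T]$, the $\P_0$-density of $x_{j,t}-x_{i,t}$ is bounded above and below on $\{|z|\le R\}$. Hence $e_t\asymp\|g\|_\star^2$ on this interval, and the two integrals are comparable.

(c) Take $g_k(r)=\sin(kr)\mathbf 1_{[0,R]}(r)$ and expand $|f_{g_k}|^2$. The diagonal terms contribute $\frac{N-1}NT\tn{g_k}^2$ to $I_\phi(g_k)$. Since $X_t$ has a density, the other terms contribute $\iint g_k(r)g_k(r')h(r,r')\,drdr'$ for a fixed $h\in L^1([0,R]^2)$. By the Riemann--Lebesgue lemma this tends to zero, while $\tn{g_k}^2\to\frac12\int_0^Rr^2\rho_T(dr)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Write $I=I_\phi$, and let $I_M$ be its empirical version over the $M$ trajectories. Put
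\[
\xi(g)=\frac1M\sum_m\int_0^Tf_g(X^{(m)}_t)\cdot dB^{(m)}_t .
\]
Expanding in an $I$-orthonormal basis of $\mathcal L$ and using It\^o's isometry gives $|\xi(g)|\le\Xi\sqrt{I(g)}$ on $\mathcal L$, with $\E\Xi^2\le n/M$.

Fix $\psi\in\HH$, and let $\mathcal G=\HH-\psi$ and $D=\sup_{\mathcal G}(I-2I_M)$. We bound $\E D$ by an offset Rademacher argument \cite{LRS}. Draw $(\tau_m,k_m)$ independently and uniformly from $[0,T]\times\{1,\dots,dN\}$. Let $y_m(g)$ be $\sqrt{dNT}$ times the $k_m$-th scalar coordinate of $f_g(X^{(m)}_{\tau_m})$. Then $y_m$ is linear in $g$, and $|y_m|\le\beta:=2RS_0\sqrt{dNT}$ on $\mathcal G$. Given the data, $M^{-1}\sum y_m(g)^2$ has mean $I_M(g)$. With independent random signs $\varepsilon_m$,
\[
\E D\le\E\sup_{\mathcal G}\Big\{\frac4M\sum_m\varepsilon_my_m(g)^2-I(g)\Big\}\le\E\sup_{\mathcal L}\Big\{\frac{8\beta}M\sum_m\varepsilon_my_m(g)-I(g)\Big\}\le\frac{16\beta^2n}M .
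\]
The first step is Jensen's inequality and symmetrization. The second is the contraction inequality, which allows an additive term \cite{MZ}. The third maximizes a quadratic in the orthonormal basis.

Now let $g=\widehat\phi_{T,M,\HH}-\psi$. Comparing likelihoods gives $I_M(g+\psi-\phi)\le I_M(\psi-\phi)+2\xi(g)$. Hence $I_M(g)\le4I_M(\psi-\phi)+4\xi(g)$, and
\[
I(g)\le8I_M(\psi-\phi)+8\Xi\sqrt{I(g)}+D .
\]
It follows that $I(g)\le16I_M(\psi-\phi)+64\Xi^2+2D$. Take expectations, and use the triangle inequality, \eqref{eq:Iup} and the definition of $c_*$. This proves \eqref{eq:oracle}.

Piecewise Taylor expansion on $n'$ equal intervals approximates $\phi\in\K^s$ uniformly within $S(R/n')^s$. With Theorem \ref{t:coer}(b), this gives the upper rate. For the lower rate, use Lemma \ref{l:fano} with $\mathcal P=\{0\}$ and $n=8\lceil M^{1/(2s+1)}\rceil$. By \eqref{eq:gir}, $M\,\KL(\P_\varphi\|\P_0)\le C\epsilon^2Mn^{-2s}\le n/8$ for small $\epsilon$. We conclude by \eqref{eq:norms}.
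\end{proof}

\section{Learning theory: discrete-time observations}\label{s:disc}
Let $\P^l_\varphi$ be the law of $(X_{t_0},\dots,X_{t_l})$. We abbreviate $\delta=\Delta t$.

\subsection{Error bounds for the MLE}
We use the exact likelihood of the discrete data in place of its Euler--Maruyama approximation. Set
\begin{equation}\label{eq:n}
n=\Big\lceil\min\big\{M^{\frac1{2s+1}},(ML)^{\frac1{2s+3}}\big\}\Big\rceil,\qquad\widehat\phi_{L,M}\in\operatorname*{arg\,max}_{\psi\in\Gamma_n}\sum_{m=1}^M\sum_{l=0}^{L-1}\log p^\psi_\delta\big(X^{(m)}_{t_l},X^{(m)}_{t_{l+1}}\big).
\end{equation}

\begin{theorem}[Minimax rate for every time gap]\label{t:disc}
Let $s>0$ and let $\mu_0$ be arbitrary. Uniformly in $M\ge1$ and $L\ge2$,
\[
\inf_{\widehat\phi}\sup_{\phi\in\K^s}\E\|\widehat\phi-\phi\|_\star^2\asymp M^{-\frac{2s}{2s+1}}+\Big(\frac{\Delta t}M\Big)^{\frac{2s}{2s+3}},
\]
where the infimum is over estimators based on the discrete data. The rate is attained by $\widehat\phi_{L,M}$. The case $L=1$ is included if $\mu_0$ has a density bounded below on bounded sets. If $d=1$, or if the initial differences have bounded densities, the same statements hold for $\tn\cdot$.
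\end{theorem}

The proof rests on two estimates, proved in the following subsections. Let $\A_l=\int(d\P^l_\phi\,d\P^l_\psi)^{1/2}$ be the Hellinger affinity, and put $w_n=\min\{1,L/n^2\}$.

\begin{proposition}[Information]\label{p:kl}
For $\phi,\psi\in\K^s$,
\[
\KL(\P^L_\phi\|\P^L_\psi)\le C\min\{\|\phi-\psi\|_\infty^2,\ L\|\Phi_{\phi-\psi}\|_\infty^2\}.
\]
\end{proposition}

\begin{proposition}[Stability]\label{p:stab}
Under the assumptions of Theorem \ref{t:disc}, for $\phi,\psi\in\K^s$ and every $n\ge1$,
\[
\|\phi-\psi\|_\star^2\le C\big(w_n^{-1}(1-\A_L)+n^{-2s}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:disc}]
For $n$ as in \eqref{eq:n}, the quantity $n^{-2s}$ has the order of the stated rate. For this $n$ and all larger ones,
\begin{equation}\label{eq:bal}
Mn^{-2s}w_n\le n .
\end{equation}
For $n$ as in \eqref{eq:n}, the reverse inequality also holds up to a constant.

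Apply Lemma \ref{l:select} to the log-likelihood with $\eta=1/2$, so that $a(\psi)=\A_L$. By \eqref{eq:net} and Proposition \ref{p:kl},
\[
\E[1-a(\widehat\phi_{L,M})]\le C(n/M+n^{-2s}w_n)\le Cn^{-2s}w_n .
\]
Proposition \ref{p:stab} now gives the upper bound.

For the lower bound, replace $n$ by $8n$ and use Lemma \ref{l:fano} with $\mathcal P=\{0\}$. Proposition \ref{p:kl} and \eqref{eq:bal} give $M\,\KL(\P^L_\varphi\|\P^L_0)\le C\epsilon^2n$, which is at most $n/8$ for small $\epsilon$. The last assertion of the theorem follows from the equivalence of the norms.
\end{proof}

\subsection{Dependence of the transition density on the potential}
With $a=e^{-2V_\phi}$, the generator of \eqref{eq:sde} is $\frac1{2a}\nabla\cdot(a\nabla)$. It is self-adjoint in $L^2(a\,dx)$, which gives detailed balance:
\begin{equation}\label{eq:db}
k^\phi_t(x,y):=p_t^\phi(x,y)/a(y)\quad\text{is symmetric in }x,y .
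\end{equation}

\begin{proof}[Proof of Proposition \ref{p:kl}]
The first bound follows from \eqref{eq:gir} and the data processing inequality.

For the second, let $b=e^{-2V_\psi}$. Both $a$ and $b$ are bounded above and below, and $\|a-b\|_\infty\le C\|\Phi_{\phi-\psi}\|_\infty$. Fix $x,y$, and set $q_t=k^\psi_t(\cdot,x)$ and $F_t=k^\phi_{\delta-t}(\cdot,y)$. The drifts are H\"older continuous, so these are classical solutions of
\[
b\,\dot q=\tfrac12\nabla\cdot(b\nabla q),\qquad a\dot F=-\tfrac12\nabla\cdot(a\nabla F).
\]
Integration by parts, justified by Lemma \ref{l:heat}, gives
\[
\frac d{dt}\int bqF=\int(b-a)\big(q\dot F-\tfrac12\nabla q\cdot\nabla F\big),\qquad
\frac d{dt}\int aqF=\int(a-b)\big(\dot qF+\tfrac12\nabla q\cdot\nabla F\big).
\]
Moreover, $\int bq_tF_t\to k^\phi_\delta(x,y)$ as $t\to0$, and $\int aq_tF_t\to k^\psi_\delta(x,y)$ as $t\to\delta$.

Integrate the first identity over $(0,\delta/2)$ and the second over $(\delta/2,\delta)$. Time derivatives then fall only on densities whose time parameter is at least $\delta/2$. Switching between the identities produces the term $\int(a-b)q_{\delta/2}F_{\delta/2}$. Lemma \ref{l:heat} and $\gamma_{\kappa t}*\gamma_{\kappa(\delta-t)}=\gamma_{\kappa\delta}$ yield
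\[
|k^\phi_\delta-k^\psi_\delta|(x,y)\le C\|a-b\|_\infty\gamma_{\kappa\delta}(x-y)\Big(1+\int_0^\delta\Big(\frac1\delta+\frac1{\sqrt{t(\delta-t)}}\Big)dt\Big).
\]
The last factor equals $2+\pi$. Hence $|p^\phi_\delta-p^\psi_\delta|(x,y)\le C\|\Phi_{\phi-\psi}\|_\infty\gamma_{\kappa\delta}(x-y)$. Bounding $\KL$ by the $\chi^2$ divergence, we get for every $x$
\[
\KL\big(p^\phi_\delta(x,\cdot)\,\|\,p^\psi_\delta(x,\cdot)\big)\le C\|\Phi_{\phi-\psi}\|_\infty^2\int\frac{\gamma_{\kappa\delta}^2}{\gamma_{\delta/\kappa}} .
\]
The integral does not depend on $\delta$, and it is finite because $\kappa^2<2$. The chain rule over the $L$ steps completes the proof.
\end{proof}

\subsection{Stability from detailed balance}
\begin{proof}[Proof of Proposition \ref{p:stab}]
Let $g=\phi-\psi$ and $h=(p^\phi_\delta)^{1/2}-(p^\psi_\delta)^{1/2}$.

\emph{Step 1: from trajectories to transitions.}
Let $\lambda_l$ be the $X_{t_l}$-marginal of the measure $(d\P^l_\phi\,d\P^l_\psi)^{1/2}$. We have $\A_0=1$ and, by the Markov property,
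\[
\A_l-\A_{l+1}=\frac12\iint h(x,y)^2\,dy\,\lambda_l(dx).
\]
On path space, \eqref{eq:gir} gives
\[
(d\P_\phi\,d\P_\psi)^{1/2}=\exp\Big(-\frac18\int_0^T|f_g|^2dt\Big)d\P_{(\phi+\psi)/2}\ge c\,d\P_{(\phi+\psi)/2}.
\]
By the conditional Cauchy--Schwarz inequality, $\lambda_l$ dominates the $X_{t_l}$-marginal of this measure. So if $\Omega\subset\R^{dN}$ is a fixed bounded set and $t_l\ge T/2$, Lemma \ref{l:heat} gives $\lambda_l(dx)\ge c\,dx$ on $\Omega$. There are $\lfloor L/2\rfloor\ge L/3$ such indices $l<L$. When $L=1$ we use $\lambda_0=\mu_0$ instead. In both cases,
\[
1-\A_L\ge cL\iint_{\Omega^2}h^2 .
\]

\emph{Step 2: from transitions to the potential.}
By \eqref{eq:db}, $p^\phi_\delta(y,x)^{1/2}=p^\phi_\delta(x,y)^{1/2}e^{V_\phi(y)-V_\phi(x)}$, and likewise for $\psi$. Subtracting these identities gives
\[
h(y,x)-e^{V_\psi(y)-V_\psi(x)}h(x,y)=p^\phi_\delta(x,y)^{1/2}\big(e^{V_\phi(y)-V_\phi(x)}-e^{V_\psi(y)-V_\psi(x)}\big).
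\]
Since the potentials are bounded,
\begin{equation}\label{eq:dir}
1-\A_L\ge cL\iint_{\Omega^2}p^\phi_\delta(x,y)\,|V_g(x)-V_g(y)|^2dxdy .
\end{equation}

\emph{Step 3: isolating one pair.}
Use the coordinates $z=x_2-x_1$ and $x'=(x_1,x_3,\dots,x_N)$. Let $\Omega$ be the set where $|z|_\infty\le R+\sqrt T$ and $x'$ lies in a cube of side $\sqrt T$. Place that cube so that, on $\Omega$, every pairwise distance other than $|z|$ exceeds $R$. Then $V_g=U(z)/N$ on $\Omega$, where $U(z)=\Phi_g(|z|)$ and $\nabla U=K_g$.

Let $Q$ range over the cubes of a grid of side $\sqrt\delta$ that meet $\{|z|\le R\}$. Restrict \eqref{eq:dir} to pairs $x,y$ whose $z$-coordinates lie in the same $Q$ and which satisfy $|x'-y'|\le\sqrt\delta$. There $p^\phi_\delta\ge c\delta^{-dN/2}$, and the admissible pairs $(x',y')$ have measure at least $c\delta^{d(N-1)/2}$. Hence
\begin{equation}\label{eq:osc}
1-\A_L\ge cL\sum_Q\frac1{|Q|}\iint_{Q^2}|U(z)-U(\tilde z)|^2dzd\tilde z=2cL\sum_Q\min_{u\in\R}\int_Q|U-u|^2 .
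\end{equation}

\emph{Step 4: from the potential to the kernel.}
We claim that for every cube $q$ of side $\ell\le1$ and every $u\in\R$,
\begin{equation}\label{eq:inv}
\int_q|\nabla U|^2\le C\ell^{-2}\int_q|U-u|^2+C\ell^{2s}|q| .
\end{equation}
The values of $|z|$ on $q$ lie in an interval $J\subset[0,\infty)$ of length $\sqrt d\,\ell$. On $J$, a Taylor polynomial $P$ of degree $\lceil s\rceil$ satisfies $|\Phi_g-u-P|\le C\ell^{s+1}$ and $|\Phi_g'-P'|\le C\ell^s$.

A sphere meets $q$ in area at most $2d\ell^{d-1}$, by monotonicity of the surface area of convex bodies. So for $z$ uniform on $q$, the density of $|z|$ is at most $2d/\ell$. By Remez's inequality, $|P|\ge c\sup_J|P|$ outside a subset of $J$ of length $\ell/(4d)$. Thus $|P(|z|)|\ge c\sup_J|P|$ on at least half of $q$. Markov's inequality $\sup_J|P'|\le C\ell^{-1}\sup_J|P|$ now gives \eqref{eq:inv}.

Finally, divide each $Q$ into cubes of side $\ell=\sqrt\delta/\lceil n\sqrt\delta\rceil$. Then $\ell\le1/n$ and $\ell^{-2}\le C(n^2+L)\le CL/w_n$. Sum \eqref{eq:inv} over these cubes and use \eqref{eq:osc}.
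\end{proof}

\section{Learning theory: many particles}\label{s:many}
We return to continuous-time observations. Let $\mu_0=\nu^{\otimes N}$, where $\nu$ has a bounded density. In this section constants may depend on $\nu$, \emph{but not on $N$}. By Lemma \ref{l:gibbs} and \eqref{eq:marg}, $\tn g\asymp\|g\|_\star$ uniformly in $N$ and $\phi\in\K^1$.

\subsection{Error bounds uniform in the number of particles}
\begin{theorem}\label{t:many}
Let $s\ge1$.
\begin{itemize}
\item[(a)] For all $N\ge2$ and $M\ge1$ there is an estimator with
$\sup_{\phi\in\K^s}\E\tn{\widehat\phi-\phi}^2\le CM^{-2s/(2s+1)}$.
\item[(b)] If $\nu=\mathcal N(0,aI_d)$ with $a>0$, then every estimator satisfies
\[
\sup_{\phi\in\K^s}\E\tn{\widehat\phi-\phi}^2\ge c\big(M^{\frac1{2s+1}}+\log N\big)^{-2s}.
\]
\item[(c)] For every $\phi\in\K^1$ and every finite-dimensional space $\mathcal L$ of kernels, $\inf_{N\ge2}c_{\mathcal L}>0$.
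\end{itemize}
\end{theorem}

Let $u_t$ be the density of the McKean--Vlasov process with kernel $\phi$ and initial law $\nu$, which is well defined for bounded Lipschitz $K_\phi$ \cite{Szn}. Define the \emph{mean field}
\[
b^g_t(y)=\int K_g(z)u_t(y+z)\,dz .
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{l:mf}
Let $\phi\in\K^1$. For every kernel $g$ and $t\le T$,
\begin{equation}\label{eq:chaos}
\E_\phi\sum_i|f_g(X_t)_i-b^g_t(x_{i,t})|^2\le C\|g\|_\infty^2 .
\end{equation}
For every multi-index $\alpha$ and $t\in[T/2,T]$,
\begin{equation}\label{eq:anal}
\|\partial^\alpha u_t\|_\infty\le C^{|\alpha|+1}|\alpha|!\,.
\end{equation}
If $\nu=\mathcal N(0,aI_d)$, then \eqref{eq:anal} holds for all $t\in[0,T]$.
\end{lemma}

\subsection{An estimator that cancels the mean field}
In the likelihood, the mean field amplifies the approximation error by a factor of up to $N$. It is the same for all trajectories, so we remove it by comparing nearby particles of two independent trajectories $X$ and $X'$.

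Divide $[0,1]^d$ into $\lfloor N^{1/d}\rfloor^d$ equal cubes, called \emph{cells}. Let $N_0$ be the dimension of the space of polynomials of degree less than $d$ on $\R^d$. In the open unit cube, choose $N_0$ points that are unisolvent for this space. Surround them by small disjoint cubes, such that any choice of one point in each cube is unisolvent and has uniformly bounded Lagrange polynomials. Rescaling gives $N_0$ \emph{subcells} in every cell.

A cell $Q$ is \emph{active} at time $t$ if it contains some $x_{i,t}$ with $i\le N/2$, and each of its subcells contains some $x'_{k,t}$. Choose the smallest such indices $i$ and $k_1,\dots,k_{N_0}$. Let $\lambda_1,\dots,\lambda_{N_0}$ be the Lagrange polynomials of the points $x'_{k_j,t}$. Define a linear map $\Pi_t$ on $(\R^d)^N\times(\R^d)^N$, with one $\R^d$-valued entry for each active cell, by
\[
\big(\Pi_t(v,v')\big)_Q=c_0\Big(v_i-\sum_{j=1}^{N_0}\lambda_j(x_{i,t})\,v'_{k_j}\Big).
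\]
Different cells use different particles, so $\|\Pi_t\|\le1$ for a suitable $c_0=c_0(d)>0$. Write $Y=(X,X')$ and $F_\psi=(f_\psi(X_t),f_\psi(X'_t))$, and set
\[
\ell_\psi(Y)=\int_{T/2}^T\Pi_tF_\psi\cdot\Pi_t\,dY_t-\frac12J(\psi),\qquad J(\psi)=\int_{T/2}^T|\Pi_tF_\psi|^2dt .
\]
Group the data into $\lfloor M/2\rfloor$ pairs. The estimator maximizes the sum of $\ell_\psi$ over the pairs, among $\psi\in\Gamma_n$ with $n=\lceil M^{1/(2s+1)}\rceil$.

\begin{proposition}\label{p:J}
Let $N\ge N_0$, $\phi\in\K^1$ and $\|g\|_\infty\le2S$. Then
\[
\E J(g)\le C\|g\|_\infty^2,\qquad\E\min\{J(g),1\}\ge c\|g\|_\star^2 .
\]
\end{proposition}
\begin{proof}
Let $t\in[T/2,T]$. By \eqref{eq:anal}, the derivatives of order $d$ of $b^g_t$ are bounded by $C\|g\|_\infty$. Cells have side at most $2N^{-1/d}$, and $\Pi_t$ annihilates polynomials of degree less than $d$. So if we apply $\Pi_t$ to the values of $b^g_t$ at the $2N$ particles, each of the at most $N$ entries is bounded by $C\|g\|_\infty/N$. Together with \eqref{eq:chaos} and $\|\Pi_t\|\le1$, this proves the first bound.

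For the second bound, note that $\nu*\gamma_t$ is bounded below on bounded sets. By \eqref{eq:marg}, each particle lies in a given subcell with probability at least $c/N$, conditionally on any of the others. Assign a separate group of $\lfloor N/N_0\rfloor$ particles of $X'$ to each subcell of a given cell, and reveal the particles one at a time. Do the same with the first $\lfloor N/2\rfloor$ particles of $X$. This shows that each cell is active with probability at least $c$.

Now condition on $X'$ and on the paths $\omega_i$ of $X$ with $i\le N/2$. This fixes $\Pi_t$. Let $Q$ be an active cell with chosen particle $i$. Each component $Z_{Q,\alpha}$ of $\sqrt N(\Pi_tF_g)_Q/(2RSc_0)$ has the form required in Lemma \ref{l:anti}, with summands $K_g^\alpha(x_{j,t}-x_{i,t})/(2RS\sqrt N)$ for $j>N/2$. For $\zeta\sim\nu*\gamma_t$ and $y\in[0,1]^d$, Cauchy--Schwarz gives
\[
\Var K_g(\zeta-y)\ge\P(|\zeta-y|>R)\,\E|K_g(\zeta-y)|^2\ge c\|g\|_\star^2 .
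\]
Lemma \ref{l:anti} therefore shows that
\[
\Theta=\int_{T/2}^T\frac1N\sum_{Q\text{ active}}\sum_{\alpha=1}^d\tanh^2Z_{Q,\alpha}\,dt
\]
has mean at least $c\|g\|_\star^2$. Since $\Theta\le C\min\{J(g),1\}$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
(a) The case $M=1$ is trivial, and Theorem \ref{t:cont} covers $N<N_0$. Otherwise, let $\psi\in\Gamma_n$ and $g=\psi-\phi$. Then $\ell_\psi-\ell_\phi=\mathcal M-J(g)/2$, where $\mathcal M$ is a stochastic integral with quadratic variation at most $J(g)$, because $\|\Pi_t\|\le1$. By Cauchy--Schwarz and Proposition \ref{p:J},
\[
\E e^{(\ell_\psi-\ell_\phi)/4}\le\big(\E e^{\mathcal M/2-J(g)/8}\big)^{1/2}\big(\E e^{-J(g)/8}\big)^{1/2}\le\big(\E e^{-J(g)/8}\big)^{1/2}\le1-c\|g\|_\star^2 .
\]
Also $\E(\ell_\phi-\ell_\psi)=\E J(g)/2\le C\|g\|_\infty^2$. Lemma \ref{l:select} with $\eta=1/4$ and \eqref{eq:net} give
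\[
\E\|\widehat\phi-\phi\|_\star^2\le C(n/M+n^{-2s}).
\]

(b) In polar coordinates,
\[
b^g_t(y)=\int_0^Rg(r)m(r)\,dr,\qquad m(r)=r^d\int_{S^{d-1}}\theta\,u_t(y+r\theta)\,d\theta .
\]
By \eqref{eq:anal}, $|m^{(k)}|\le C_1^{k+1}k!$ on $[0,R]$, uniformly in $y$, $t\in[0,T]$ and $\phi\in\K^1$. Fix a partition of $[0,R]$ into intervals of length at most $1/(2C_1)$. Let $\mathcal P$ be the space of piecewise polynomials of degree less than $\lceil\log_2N\rceil$ on this partition. Then $\dim\mathcal P\le C\log N$, and by Taylor's theorem each component of $m$ is within $C/N$ of $\mathcal P$.

For $g\perp\mathcal P$ we get $|b^g_t|\le C\|g\|_\infty/N$. Hence $I_\phi(g)\le C\|g\|_\infty^2$ by \eqref{eq:chaos}. Apply Lemma \ref{l:fano} with $n=8\lceil M^{1/(2s+1)}\rceil+2\dim\mathcal P$. Its condition holds for small $\epsilon$, since $M\,\KL(\P_\varphi\|\P_0)=MI_\varphi(\varphi)/2\le C\epsilon^2n$.

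(c) By \eqref{eq:chaos} and \eqref{eq:marg},
\[
\frac{I_\phi(g)}N\ge c\,\mathcal Q(g)-\frac{C\|g\|_\infty^2}N,\qquad\mathcal Q(g)=\int_0^T\!\!\int|b^g_t|^2\,(\nu*\gamma_t)\,dy\,dt .
\]
If $\mathcal Q(g)=0$, then $K_g*u_t=0$ for some $t$, so the Fourier transform of $K_g$ vanishes near the origin. This transform is entire, and thus $g=0$ almost everywhere. So $\mathcal Q^{1/2}$ is a norm on $\mathcal L$ modulo null functions, and it does not depend on $N$. Equivalence of norms on $\mathcal L$ bounds $c_{\mathcal L}$ below for all large $N$. Theorem \ref{t:coer}(a) covers the remaining values of $N$.
\end{proof}

\section{Final remarks and future work}
The estimators of Sections \ref{s:disc} and \ref{s:many} search an exponentially large net, and the first also evaluates exact transition densities. We do not know an efficient algorithm that attains the rate of Theorem \ref{t:disc} when $\Delta t\gg M^{-2/(2s+1)}$.

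Uniformity of the rate in $N$ is proved only for continuous-time observations, $s\ge1$ and i.i.d.\ initial positions. Our upper and lower bounds do not match when $\log N\gg M^{1/(2s+1)}$, where we expect the deconvolution problem of the mean-field limit to set the rate.

We have not treated a single time step from a singular initial law, or kernels of unbounded support. The noise is essential to our proofs, and the constants deteriorate as $\sigma\to0$.

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{l:heat}}
Write $f=f_\varphi$, which is bounded. Iterating Duhamel's formula gives the usual parametrix series $p_t=\sum_{k\ge0}p^{(k)}_t$. Here $p_t^{(0)}=\gamma_t(x-y)$ and
\[
p^{(k)}_t(x,y)=t^k\int\!\!\int\gamma_{t\theta_0}(x-z_1)\prod_{j=1}^kf(z_j)\cdot\nabla\gamma_{t\theta_j}(z_j-z_{j+1})\,dz\,d\theta ,
\]
where $z_{k+1}=y$ and $\theta$ ranges over the simplex $\theta_0+\dots+\theta_k=1$. For $|\alpha|\le1$ we have
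\[
|\partial^\alpha\gamma_t|+t|\partial_t\partial^\alpha\gamma_t|\le Ct^{-|\alpha|/2}\gamma_{\kappa t}.
\]
Also $\int\prod_{j=0}^k\theta_j^{-1/2}d\theta=\pi^{(k+1)/2}/\Gamma(\frac{k+1}2)$. Differentiating under the integral therefore gives
\[
|p^{(k)}_t|+\sqrt t|\nabla_xp^{(k)}_t|+t|\partial_tp^{(k)}_t|\le\frac{C^{k+1}t^{k/2}}{\Gamma(\frac{k+1}2)}\gamma_{\kappa t}(x-y).
\]
Summing over $k$ proves the upper bound.

The ratio $p_t(x,y)/\gamma_t(x-y)$ is the mean of the Girsanov density on $[0,t]$ under the Brownian bridge from $x$ to $y$. The bridge has drift $(y-X_u)/(t-u)$, whose mean length is at most $|x-y|/t+\sqrt{dN/(t-u)}$. By Jensen's inequality the ratio is at least $e^{-C(1+|x-y|)}$. The lower bound follows from $C|z|\le(\kappa-1)|z|^2/(2t)+C't$. \qed

\subsection{Proof of Lemma \ref{l:mf}}
For \eqref{eq:chaos} we use the relative entropy method of Jabin and Wang \cite{JW}. Let $Q$ be the law of $N$ independent McKean--Vlasov particles. The sum in \eqref{eq:chaos} equals
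\[
\mathcal R_t(g)=\frac1N\sum_i\Big|N^{-1/2}\sum_j\big(K_g(x_{j,t}-x_{i,t})-b^g_t(x_{i,t})\big)\Big|^2 .
\]
Under $Q$, given $x_{i,t}$, the terms with $j\neq i$ are independent and centered. All terms are bounded by $2R\|g\|_\infty$. The inequalities of Hoeffding and Jensen give $\E_Q\exp(c\mathcal R_t(g)/\|g\|_\infty^2)\le2$.

Let $h_t$ be the relative entropy of $\P_\phi$ with respect to $Q$ on $[0,t]$. The variational formula for entropy and Girsanov's theorem give, respectively,
\[
\E_\phi\mathcal R_t(g)\le C\|g\|_\infty^2(h_t+\log2),\qquad h_t=\frac12\int_0^t\E_\phi\mathcal R_r(\phi)\,dr .
\]
Gronwall's inequality yields $h_T\le C$, and \eqref{eq:chaos} follows.

For \eqref{eq:anal} we use the parameter trick of parabolic theory \cite{Ang}. Put $b[m](y)=\int K_\phi(z)m(y+z)dz$, so that $\|b[m]\|_\infty\le RS\|m\|_1$. Fix $t_0>0$ and $\eta\in\R^d$. By translation invariance, $m_t=u_{t_0+t}(\cdot+t\eta)$ solves
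\[
m_t=\gamma_t(\cdot+t\eta)*u_{t_0}-\int_0^t\nabla\gamma_{t-r}(\cdot+(t-r)\eta)*\big(b[m_r]m_r\big)\,dr .
\]
This equation also makes sense for $\eta\in\mathbb C^d$ with $|\eta|<1$. For such $\eta$ and $t\le1$, we have $\|\gamma_t(\cdot+t\eta)\|_1\le2$ and $\|\nabla\gamma_t(\cdot+t\eta)\|_1\le Ct^{-1/2}$. So for a small fixed $\tau\le T/4$, the right side is a contraction on the set $\{\sup_{t\le\tau}\|m_t\|_1\le4\}$, uniformly in $\eta$.

The Picard iterates are holomorphic in $\eta$, and hence so is the fixed point. Thus $\eta\mapsto u_{t_0+\tau}(\cdot+\tau\eta)$ extends to a holomorphic $L^1$-valued map on the unit ball, with norm at most $4$. Cauchy's estimates give $\|\partial^\alpha u_{t_0+\tau}\|_1\le C^{|\alpha|+1}|\alpha|!$. The inequality $\|v\|_\infty\le\|\partial_1\cdots\partial_dv\|_1$ then gives \eqref{eq:anal}.

If $\nu=\mathcal N(0,aI_d)$, set $u_t=\gamma_{a+t}$ for $-a<t<0$, and switch off the drift at negative times. The same argument with $\tau\le a/2$ covers all $t\in[0,T]$. \qed

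\end{document}
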